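\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}

\begin{document}

\title[Elementary Amenability and Quasi-isometry]{Elementary Amenability and Quasi-isometry \\ for Groups with Gaps in their Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Classification (2020): primary 20F65, secondary 20E08, 20F69, 43A07.}
\maketitle

\section{Introduction}

This paper concerns the question of whether a finitely generated group that is quasi-isometric to an elementary amenable group must be elementary amenable. As far as we know, the question is open even when the given group is an extension of a locally finite group by \(\Z\). We do not settle it in general. We show that the answer is yes for a class of groups, closed under quasi-isometry, whose presentations have long gaps at which the group splits. The class contains the elementary amenable examples of Olshanskii, Osin and Sapir. Further, every finitely generated (locally finite)-by-\(\Z\) group is the quotient of a group in the class by a locally finite normal subgroup.

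\subsection{Background}

Amenability is a quasi-isometry invariant \cite{DK}, and so is virtual nilpotence \cite{Gromov}. Virtual solvability is not \cite{Dyubina}, although the groups that show this are elementary amenable.

The positive results that we know of treat particular families. A group that is quasi-isometric to a solvable Baumslag--Solitar group \cite{FM} or to a lamplighter group \cite{EFW}, \cite{CFK} is elementary amenable. The recent preprint \cite{OAI} shows that a group quasi-isometric to a virtually polycyclic group is virtually polycyclic.

There is also a general method due to Shalom \cite{Shalom}. His property \(H_{FD}\) is a quasi-isometry invariant of amenable groups, and an infinite, finitely generated, amenable group with this property has a finite index subgroup that maps onto \(\Z\). However, the property can fail for (locally finite)-by-\(\Z\) groups \cite{BZ}.

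Olshanskii, Osin and Sapir \cite{OOS} built (locally finite)-by-\(\Z\) groups that look like virtually free groups along a sequence of scales. Erschler and Zheng \cite{EZ} extend the construction and obtain examples that are not quasi-isometric to any group satisfying an identity. Groups of this kind are our main examples.

\subsection{Lacunary split groups}

Let \(G\) be a group with a finite generating set \(S\), and let \(r\) be a positive integer. The {\itshape truncation} \(G_r\) is the group with generators \(S\) whose relators are the words of length at most \(r\) that are trivial in \(G\). It is finitely presented, and \(G\) is the direct limit of the natural epimorphisms \(G_r\rightarrow G_{r+1}\). For \(r\le s\), we write \(G_r=G_s\) when \(G_r\rightarrow G_s\) is an isomorphism.

\begin{defn}\label{SplitDef} A finitely presented group \(V\) is {\itshape split} if at least one of the following holds.
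\begin{enumerate}
\item \(V\) has more than one end.
\item \(V\) is one-ended, is not quasi-isometric to the Euclidean or hyperbolic plane, and is a non-trivial amalgam or an HNN extension over a two-ended subgroup.
\item \(V\) is the fundamental group of a finite graph of groups whose Bass--Serre tree has infinitely many ends, and whose vertex and edge groups are finitely generated, virtually nilpotent groups of one and the same Hirsch length.
\end{enumerate}
\end{defn}

\begin{defn}\label{LacDef} A finitely generated group \(G\) is {\itshape lacunary split} if for every positive integer \(\lambda\) there is an \(r\ge\lambda\) so that \(G_r\) is split and \(G_r=G_{\lambda r}\). It is {\itshape lacunary free} if, in addition, these \(G_r\) can be taken to be infinite and virtually free. \end{defn}

Part (a) of the next theorem shows that neither property depends on \(S\). The gaps are only required to be long compared with \(r\). No bound on the geometry of \(G_r\) is imposed.

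Recall that the elementary amenable groups form the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions \cite{Chou}. They are amenable, and an amenable group contains no free group of rank two.

\subsection{Results and questions}

\begin{thm}\label{MainThm} Let \(\Gamma\) be a lacunary split group.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item Every finitely generated group that is quasi-isometric to \(\Gamma\) is lacunary split. It is lacunary free if \(\Gamma\) is.
\item \(\Gamma\) has an element of infinite order. Either \(\Gamma\) contains a free group of rank two, or it has a locally virtually nilpotent normal subgroup with virtually abelian quotient.
\item If \(\Gamma\) is lacunary free and contains no free group of rank two, then it has a locally finite normal subgroup with virtually cyclic quotient.
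\end{enumerate}
\end{thm}

\begin{cor}\label{MainCor} Let \(\Gamma\) be lacunary split and amenable. Then every finitely generated group \(\Lambda\) that is quasi-isometric to \(\Gamma\) is elementary amenable. If \(\Gamma\) is lacunary free, then \(\Lambda\) is (locally finite)-by-(virtually cyclic). \end{cor}

The second theorem supplies groups to which the corollary applies.

\begin{thm}\label{CoverThm} Let \(G\) be a finitely generated group that maps onto \(\Z\) with locally finite kernel. Then there is a lacunary free group \(\Gamma\) that maps onto \(G\) with locally finite kernel. In the space of all marked extensions of \(G\) with locally finite kernel, the lacunary free groups form a dense \(G_\delta\) set. \end{thm}

The space in question is described in Section \ref{BaireSec}. Property \(H_{FD}\) passes to quotients. If \(G\) is one of the groups from \cite{BZ} that lack the property, then \(\Gamma\) lacks it too. Thus Corollary \ref{MainCor} covers groups to which Shalom's criterion does not apply.

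The following question remains open.

\begin{question}\label{OpenQ} Suppose that a finitely generated group \(\Lambda\) is quasi-isometric to a finitely generated (locally finite)-by-\(\Z\) group. Must \(\Lambda\) be (locally finite)-by-(virtually cyclic)? \end{question}

\subsection{Section contents}

Section \ref{TruncSec} shows that a quasi-isometry lifts to truncations taken at a long gap. Section \ref{TreeSec} describes the groups without free subgroups that are direct limits of groups acting on trees. These are combined in Section \ref{MainSec} to prove Theorem \ref{MainThm} and its corollary. Section \ref{ExSec} proves Theorem \ref{CoverThm} and gives more examples.

\section{Truncations}\label{TruncSec}

\subsection{Covering graphs}

Let \(X\) be the Cayley graph of \(G\), with one edge for each element of \(G\times S\), and let \(X_r\) be the Cayley graph of \(G_r\). Then \(X_r\rightarrow X\) is a regular covering. We call a closed edge path in \(X\) {\itshape \(r\)-trivial} if its lifts to \(X_r\) are closed. This happens exactly when the path is homotopic, relative to its base point, to a product of conjugates of closed paths of length at most \(r\).

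For \(r\le s\), the equality \(G_r=G_s\) says that every closed path of length at most \(s\) is \(r\)-trivial. In that case every \(s\)-trivial path is \(r\)-trivial.

\subsection{Lifting a quasi-isometry}

\begin{prop}\label{Lift} Let \(\Gamma\) and \(\Lambda\) be quasi-isometric groups with given finite generating sets. There is a positive integer \(C\) with the following property. If \(\lambda\ge1\), \(r\ge (C+1)^2\) and \(\Gamma_r=\Gamma_{\lambda C^2r}\), then \(\Lambda_{Cr}\) is quasi-isometric to \(\Gamma_r\), and \(\Lambda_{Cr}=\Lambda_{\lambda Cr}\). \end{prop}

\begin{proof} Let \(X\) and \(Y\) be the Cayley graphs of \(\Gamma\) and \(\Lambda\). There are a positive integer \(C\) and maps \(f:X\rightarrow Y\) and \(g:Y\rightarrow X\) that take vertices to vertices and edges to edge paths of length at most \(C\), so that \(gf\) and \(fg\) move each vertex a distance at most \(C\).

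For each vertex \(x\) of \(X\), choose a path \(p_x\) of length at most \(C\) from \(x\) to \(gf(x)\). If \(e\) is an edge from \(x\) to \(x'\), then the closed path
\begin{equation}\label{Square} e\,\,p_{x'}\,\,(gf(e))^{-1}\,\,p_x^{-1} \end{equation}
has length at most \((C+1)^2\), and so it is \(r\)-trivial. Choose paths \(q_y\) from \(y\) to \(fg(y)\) in the same way. The closed paths in \(Y\) that correspond to (\ref{Square}) are \(Cr\)-trivial.

The map \(f\) takes \(r\)-trivial paths to \(Cr\)-trivial paths. The map \(g\) takes \(Cr\)-trivial paths to \(C^2r\)-trivial paths, and these are \(r\)-trivial by hypothesis. Thus there are lifts
\[\tilde f:X_r\rightarrow Y_{Cr}, \qquad \tilde g:Y_{Cr}\rightarrow X_r,\]
and both are \(C\)-Lipschitz.

For a vertex \(u\) of \(X_r\) over \(x\), let \(k(u)\) be the end of the lift of \(p_x\) that starts at \(u\). Since the paths (\ref{Square}) lift to closed paths, \(k\) extends over the edges to a lift of \(gf\). It moves each vertex a distance at most \(C\). The map \(\tilde g\tilde f\) is also a lift of \(gf\), so it equals \(\alpha k\) for a deck transformation \(\alpha\). Deck transformations are isometries, so for vertices \(u\) and \(v\) of \(X_r\) we get
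\[d(u,v)\le 2C+d(k(u),k(v))\le 2C+C\,d(\tilde f(u),\tilde f(v)).\]
In the same way \(\tilde f\tilde g=\alpha'k'\), where \(\alpha'\) is a deck transformation of \(Y_{Cr}\) and \(k'\) moves each vertex a distance at most \(C\). Hence every vertex of \(Y_{Cr}\) is within \(C\) of the image of \(\tilde f\). This makes \(\tilde f\) a quasi-isometry.

Now let \(\gamma\) be a closed path at a vertex \(y\) of \(Y\) with length at most \(\lambda Cr\). Then \(g(\gamma)\) has length at most \(\lambda C^2r\) and is \(r\)-trivial. It follows that \(fg(\gamma)\) is \(Cr\)-trivial. The paths \(\gamma\) and \(q_y\,fg(\gamma)\,q_y^{-1}\) differ by a product of conjugates of the paths in \(Y\) that correspond to (\ref{Square}). Thus \(\gamma\) is \(Cr\)-trivial, and \(\Lambda_{Cr}=\Lambda_{\lambda Cr}\). \end{proof}

\subsection{Split groups}

The next lemma collects the outside results that we use about Definition \ref{SplitDef}.

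\begin{lemma}\label{SplitFacts} Let \(V\) be a split group, and let \(W\) be a finitely presented group that is quasi-isometric to \(V\).
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \(W\) is split. If \(V\) is infinite and virtually free, then so is \(W\).
\item \(V\) acts on a tree without inversions and without a global fixed vertex, with virtually nilpotent edge stabilizers. If \(V\) is infinite and virtually free, then the edge stabilizers can be taken to be finite.
\end{enumerate}
\end{lemma}

\begin{proof} We take the three items of the definition in turn.

The number of ends is a quasi-isometry invariant, and a finitely generated group with more than one end splits non-trivially over a finite subgroup \cite{Stallings}. Infinite, virtually free groups have more than one end, and a finitely generated group quasi-isometric to a virtually free group is virtually free. See \cite{DK}.

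Papasoglu \cite{Papasoglu} shows the following. If a one-ended, finitely presented group is not commensurable to a surface group and splits over a two-ended subgroup, then every group quasi-isometric to it splits over a two-ended subgroup. The other conditions in item (2) are clearly preserved by quasi-isometries.

In item (3), the vertex and edge groups are virtually the fundamental groups of closed aspherical \(n\)-manifolds for a single \(n\). The Bass--Serre tree is locally finite and cocompact with infinitely many ends, so it is bushy in the language of \cite{MSW}. By \cite[Theorem 2]{MSW}, the group \(W\) is the fundamental group of a finite graph of groups with bushy Bass--Serre tree whose vertex and edge groups are quasi-isometric to those of \(V\). These groups are virtually nilpotent \cite{Gromov} and have Hirsch length \(n\) \cite{Shalom}.

In each case, (b) is given by the action on the Bass--Serre tree. \end{proof}

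\section{Limits of actions on trees}\label{TreeSec}

\subsection{The setting}\label{SettingSec}

An automorphism of a simplicial tree that inverts no edge is {\itshape elliptic} if it fixes a vertex. Otherwise it is {\itshape hyperbolic}, and it translates a unique line, its {\itshape axis}, by a positive distance. We use three standard facts.
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item If the elements of a finite generating set and their products in pairs are all elliptic, then the group fixes a vertex \cite[I.6.5]{Serre}.
\item Two hyperbolic automorphisms with disjoint axes freely generate a free group \cite{CM}.
\item Three subtrees that meet in pairs have a common point \cite[I.6.5]{Serre}.
\end{enumerate}

Throughout this section, \(G\) is the direct limit of a sequence of epimorphisms \(V_1\rightarrow V_2\rightarrow\cdots\) of groups generated by a finite set \(S\). Each \(V_n\) acts on the left on a tree \(T_n\) without inversions and without a global fixed vertex.

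Fix a non-principal ultrafilter on the positive integers. We say that a statement holds for {\itshape almost all} \(n\) if it holds on a set in the ultrafilter. Represent each element of \(G\) by a word in \(S\), and let it act on each \(T_n\) through that word. An equation among elements of \(G\) holds in \(V_n\) for all large \(n\). Thus the choice of words does not affect any statement about finitely many elements and almost all \(n\).

Each \(g\in G\) is either hyperbolic on \(T_n\) for almost all \(n\) or elliptic on \(T_n\) for almost all \(n\), and we call \(g\) hyperbolic or elliptic accordingly. If \(g\) is hyperbolic, then \(A_n(g)\) and \(\ell_n(g)\) denote its axis and translation length in \(T_n\).

\begin{lemma}\label{HypExists} The group \(G\) has a hyperbolic element, and every hyperbolic element has infinite order. \end{lemma}

\begin{proof} By (I), for each \(n\) some element of the finite set \(S\cup S^2\) is hyperbolic on \(T_n\). One element serves for almost all \(n\). If \(g^k=1\) in \(G\) with \(k>0\), then \(g^k=1\) in \(V_n\) for large \(n\), and \(g\) is elliptic. \end{proof}

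\subsection{Overlaps of axes}

For the rest of Section \ref{TreeSec}, we assume that \(G\) contains no free group of rank two.

\begin{lemma}\label{Meet} If \(g\) and \(h\) are hyperbolic, then \(A_n(g)\) meets \(A_n(h)\) for almost all \(n\). \end{lemma}

\begin{proof} Otherwise (II) shows that \(g\) and \(h\) freely generate a free subgroup of \(V_n\) for infinitely many \(n\). A relation between them in \(G\) would hold in \(V_n\) for all large \(n\). So they freely generate a free subgroup of \(G\). \end{proof}

\begin{lemma}\label{Overlap} Let \(g_1,\ldots,g_m\) be hyperbolic and let \(k\) be a positive integer. For almost all \(n\), the axes \(A_n(g_1),\ldots,A_n(g_m)\) have a common segment of length at least \(k\max_i\ell_n(g_i)\). \end{lemma}

\begin{proof} After renumbering, we can assume that \(g=g_1\) has the largest translation length \(\ell=\ell_n(g)\) for almost all \(n\). Identify \(A_n(g)\) with \(\R\) so that \(g\) adds \(\ell\). Everything below holds for almost all \(n\).

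By Lemma \ref{Meet}, the set \(I_i=A_n(g)\cap A_n(g_i)\) is a non-empty closed interval. Let its endpoints be \(a_i\le b_i\), where infinite values are allowed. The hyperbolic element \(g^kg_ig^{-k}\) has axis \(g^kA_n(g_i)\), and this meets \(A_n(g)\) in \(I_i+k\ell\).

For any \(i\) and \(j\), the three axes \(A_n(g)\), \(g^kA_n(g_i)\) and \(A_n(g_j)\) meet in pairs by Lemma \ref{Meet}. By (III), the intervals \(I_i+k\ell\) and \(I_j\) meet. This gives \(a_i+k\ell\le b_j\) for all \(i\) and \(j\). Hence the intersection of all the \(I_i\) contains a segment of length \(k\ell\). \end{proof}

\subsection{Two homomorphisms}

Let \(g\) and \(h\) be hyperbolic. By Lemma \ref{Overlap}, their axes share a segment of positive length for almost all \(n\). Put \(\epsilon(g,h)=1\) if they translate it in the same direction for almost all \(n\), and put \(\epsilon(g,h)=-1\) otherwise. This sign is unchanged when both arguments are conjugated by the same element. Lemma \ref{Overlap} applied to three hyperbolic elements gives
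\[\epsilon(g,h)\,\epsilon(h,h')=\epsilon(g,h').\]

Now fix one hyperbolic element \(g\). For \(x\in G\), put \(\sigma(x)=\epsilon(g,xgx^{-1})\). Then
\[\sigma(xy)=\epsilon(g,xgx^{-1})\,\epsilon(xgx^{-1},xygy^{-1}x^{-1})=\sigma(x)\sigma(y).\]
The kernel \(G^+\) of \(\sigma\) has index at most two in \(G\) and contains \(g\).

As before, identify \(A_n(g)\) with \(\R\) so that \(g\) translates in the positive direction. For \(x\in G^+\), define a hyperbolic element \(\hat x\) and integers \(\rho_n(x)\) by
\[\begin{alignedat}{3} \hat x&=x, &\qquad \rho_n(x)&=\epsilon(g,x)\,\ell_n(x), &\qquad&\hbox{if \(x\) is hyperbolic,}\\ \hat x&=xgx^{-1}, & \rho_n(x)&=0, &&\hbox{if \(x\) is elliptic.}\end{alignedat}\]
Let \(J_n(x)=A_n(g)\cap A_n(\hat x)\).

\begin{lemma}\label{Translate} Let \(x\in G^+\). For almost all \(n\), we have \(xp=p+\rho_n(x)\) whenever both \(p\) and \(p+\rho_n(x)\) lie in \(J_n(x)\). \end{lemma}

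\begin{proof} For hyperbolic \(x\) this follows from the definition of \(\epsilon\). Let \(x\) be elliptic and write \(A=A_n(g)\), so that \(J_n(x)=A\cap xA\). We have to show that \(x\) fixes this set pointwise.

Suppose first that \(x\) fixes no point of \(A\). Let \(v\) be the fixed vertex of \(x\) that is nearest to \(A\). Then \(x\) moves the first edge of the path from \(v\) to \(A\). So \(A\) and \(xA\) lie in different components of \(T_n\smallsetminus\{v\}\). By Lemma \ref{Meet}, this does not happen for almost all \(n\).

Thus \(x\) fixes a point \(v\) of \(A\), and \(v\) lies in \(J_n(x)\). The map \(x^{-1}\) carries the line \(xA\), oriented by \(xgx^{-1}\), to the line \(A\), oriented by \(g\), and it preserves these orientations. The two orientations agree on \(J_n(x)\) because \(\sigma(x)=1\). So \(x^{-1}\) restricts to an orientation preserving isometric embedding of the interval \(J_n(x)\) in \(A\) that fixes \(v\). Such an embedding is the inclusion. \end{proof}

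\begin{prop}\label{Structure} In the setting of Section \ref{SettingSec}, assume that \(G\) contains no free group of rank two. Then there are normal subgroups \(L\le G^+\) of \(G\) with the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \(G^+\) has index at most two in \(G\), and \(G^+/L\) is isomorphic to \(\Z^d\) for some \(d\ge1\).
\item Each finitely generated subgroup of \(L\) is, for some \(n\), the image of a subgroup of \(V_n\) that fixes an edge of \(T_n\).
\item If every \(V_n\) is virtually free and acts on \(T_n\) with finite edge stabilizers, then \(L\) is locally finite and \(d=1\).
\end{enumerate}
\end{prop}

\begin{proof} Let \(x\) and \(y\) be in \(G^+\). Apply Lemma \ref{Overlap} with \(k=4\) to \(g\), \(\hat x\), \(\hat y\) and \(\widehat{xy}\). For almost all \(n\), the intervals \(J_n(x)\), \(J_n(y)\) and \(J_n(xy)\) have a common segment whose length is at least four times each of \(|\rho_n(x)|\), \(|\rho_n(y)|\) and \(|\rho_n(xy)|\). Let \(p\) be its midpoint. Lemma \ref{Translate} gives
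\[p+\rho_n(xy)=x(yp)=p+\rho_n(y)+\rho_n(x).\]
Thus \(x\mapsto(\rho_n(x))_n\) defines a homomorphism \(\rho\) from \(G^+\) to the ultrapower of \(\Z\), which is a torsion free abelian group. The group \(G^+\) is finitely generated and \(\rho(g)\ne0\), so the image is \(\Z^d\) with \(d\ge1\). The kernel \(L\) consists of the elliptic elements of \(G^+\), and so it is normal in \(G\). This proves (a).

Let \(x_1,\ldots,x_m\) be in \(L\). By Lemma \ref{Overlap} applied to \(g,\hat x_1,\ldots,\hat x_m\), the intervals \(J_n(x_i)\) have an edge in common for almost all \(n\). By Lemma \ref{Translate}, the words that represent the \(x_i\) all fix that edge. This proves (b).

Under the hypotheses of (c), item (b) shows that \(L\) is locally finite. Therefore \(H_i(L;\Q)=0\) for \(i>0\), and the Lyndon--Hochschild--Serre spectral sequence gives
\[H_2(G^+;\Q)\simeq H_2(\Z^d;\Q)\simeq\textstyle\bigwedge^2\Q^d.\]
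On the other hand, \(G^+\) is the direct limit of its preimages in the \(V_n\). These are virtually free, so their second rational homology vanishes. Homology commutes with direct limits. Hence \(H_2(G^+;\Q)=0\) and \(d=1\). \end{proof}

\subsection{Remarks}

The ingredients of the last two sections have a history. The persistence of a gap under quasi-isometry is Bowditch's observation about taut loops \cite{Bowditch}. Proposition \ref{Lift} adds that the truncations themselves are quasi-isometric.

Passing from a sequence of actions to an action on a limiting tree is the method of Bestvina \cite{Bestvina} and Paulin \cite{Paulin}. Item (a) of Proposition \ref{Structure} amounts to the division of actions into abelian, dihedral and irreducible types \cite{AB}, \cite{CM}, applied to the ultraproduct of the \(T_n\). We have argued directly and without rescaling because item (b) needs elements that fix an edge exactly.

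\section{The main theorem}\label{MainSec}

\subsection{Invariance}

Let \(\Gamma\) be lacunary split, and let \(\Lambda\) be finitely generated and quasi-isometric to \(\Gamma\). Take \(C\) from Proposition \ref{Lift}. Given \(\lambda\), apply Definition \ref{LacDef} to \(\Gamma\) with the larger of \(\lambda C^2\) and \((C+1)^2\) in the place of \(\lambda\). We get an \(r\) that is at least \(\lambda\) and at least \((C+1)^2\), so that \(\Gamma_r\) is split and \(\Gamma_r=\Gamma_{\lambda C^2r}\).

Put \(s=Cr\). By Proposition \ref{Lift}, we have \(\Lambda_s=\Lambda_{\lambda s}\), and \(\Lambda_s\) is quasi-isometric to \(\Gamma_r\). By Lemma \ref{SplitFacts}(a), the group \(\Lambda_s\) is split, and it is infinite and virtually free if \(\Gamma_r\) is. This proves Theorem \ref{MainThm}(a).

\subsection{The alternative}

Choose \(r_1<r_2<\cdots\) so that each \(V_n=\Gamma_{r_n}\) is split. The direct limit of the \(V_n\) is \(\Gamma\). With the actions from Lemma \ref{SplitFacts}(b), we are in the setting of Section \ref{SettingSec}. Lemma \ref{HypExists} gives an element of infinite order.

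Assume that \(\Gamma\) contains no free group of rank two, and take \(L\) from Proposition \ref{Structure}. The quotient \(\Gamma/L\) is virtually abelian. Each finitely generated subgroup of \(L\) is a quotient of a subgroup of a virtually nilpotent group, and so it is virtually nilpotent. This proves Theorem \ref{MainThm}(b).

If \(\Gamma\) is lacunary free, then we can take the \(V_n\) to be virtually free and the edge stabilizers to be finite. Proposition \ref{Structure}(c) now gives Theorem \ref{MainThm}(c).

\subsection{The corollary}

In Corollary \ref{MainCor}, the group \(\Lambda\) is amenable because it is quasi-isometric to an amenable group. So it contains no free group of rank two. It is lacunary split by Theorem \ref{MainThm}(a). By part (b), it is an extension of a directed union of virtually nilpotent groups by a virtually abelian group, and thus it is elementary amenable. The last sentence of the corollary follows from parts (a) and (c).

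\section{Examples}\label{ExSec}

\subsection{Virtually free covers}

Let \(G\) be a finitely generated group with an epimorphism \(h:G\rightarrow\Z\) whose kernel is locally finite. We can choose a generating set \(S=\{t,a_1,\ldots,a_k\}\) with \(h(t)=1\) and all \(h(a_i)=0\). The next lemma is a case of a construction of Bieri and Strebel \cite{BS}.

\begin{lemma}\label{HNN} For every \(m\ge1\) there is an infinite, virtually free group \(V\), generated by \(S\), so that the identity on \(S\) induces an epimorphism \(V\rightarrow G\), and so that every word of length at most \(m\) that is trivial in \(G\) is trivial in \(V\). \end{lemma}

\begin{proof} In \(G\), put \(a_{i,j}=t^ja_it^{-j}\). Let \(K\) be generated by the \(a_{i,j}\) with \(-m\le j\le m\), and let \(B\) be generated by those with \(-m\le j<m\). These groups are finite. Conjugation by \(t\) in \(G\) embeds \(B\) in \(K\). Let \(V\) be the HNN extension of \(K\) along this embedding, with stable letter again called \(t\). It is infinite and virtually free, and it maps onto \(G\).

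For \(|j|\le m\), the equation \(t^ja_it^{-j}=a_{i,j}\) holds in \(V\). Thus \(S\) generates \(V\). Let \(w\) be a word of length at most \(m\) that is trivial in \(G\). Its exponent sum in \(t\) is zero, so it is freely equal to a product of words \(t^ja_i^{\pm1}t^{-j}\) with \(|j|\le m\). In \(V\) it represents an element of \(K\). Since \(K\) embeds in \(G\), this element is trivial. \end{proof}

\subsection{The proof of Theorem \ref{CoverThm}}\label{BaireSec}

Let \(F\) be the free group on \(S\), and write \(G=F/N_0\). The normal subgroups of \(F\) form a compact metrizable subspace of \(2^F\), the space of marked groups. Let \(\mathcal X\) be the set of normal subgroups \(N\le N_0\) of \(F\) for which \(N_0/N\) is locally finite. We identify \(N\) with the marked group \(F/N\). This is the space named in Theorem \ref{CoverThm}. It contains \(G\), and each of its groups maps onto \(\Z\) with locally finite kernel.

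Let \(H\) be a finitely generated subgroup of \(N_0\). If \(H\cap N\) has finite index in \(H\), then it is finitely generated, and it lies in every \(N'\) near \(N\). So it is an open condition that the image of \(H\) be finite. There are countably many \(H\), and the condition \(N\le N_0\) is closed. Thus \(\mathcal X\) is a \(G_\delta\) set in a compact metrizable space, and the Baire category theorem applies to it.

Let \(U_\lambda\) be the set of groups \(E\) in \(\mathcal X\) for which there is an \(r\ge\lambda\) with \(E_r=E_{\lambda r}\) and with \(E_r\) infinite and virtually free. For a given \(r\), this condition depends only on the relations of \(E\) of length at most \(\lambda r\). So \(U_\lambda\) is open.

To see that \(U_\lambda\) is dense, we take a diagonal product with a finite quotient, as is done in \cite{EZ} for the lamplighter group. Let \(E\) be in \(\mathcal X\), and let \(m\ge1\). Take \(V\) from Lemma \ref{HNN} applied to \(E\). Choose \(r\ge\lambda\) so that \(V\) has a presentation on \(S\) with relators of length at most \(r\). Virtually free groups are residually finite, so \(V\) has a finite quotient \(P\) in which every non-trivial element of length at most \(\lambda r\) survives. Let \(E'\) be the image of \(V\) in \(P\times E\).

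The kernel of \(E'\rightarrow E\) is finite, so \(E'\) is in \(\mathcal X\). The epimorphisms \(V\rightarrow E'\rightarrow E\) show that \(E'\) and \(E\) have the same relations of length at most \(m\). By the choice of \(P\), the groups \(E'\) and \(V\) have the same relations of length at most \(\lambda r\). Hence
\[E'_r=E'_{\lambda r}=V,\]
and \(E'\) is in \(U_\lambda\). Since \(m\) was arbitrary, \(U_\lambda\) is dense.

The lacunary free groups in \(\mathcal X\) are those that lie in all the \(U_\lambda\). They form a dense \(G_\delta\) set, and in particular there is one. This proves Theorem \ref{CoverThm}.

\subsection{Other groups in the class}

Let \(G\) be the direct limit of epimorphisms of split groups \(V_n\) that are \(\delta_n\)-hyperbolic with respect to \(S\). Let \(R_n\) be the length of the shortest relation of \(G\) that fails in \(V_n\), and assume that \((\delta_n+1)/R_n\) tends to zero. There is a universal constant \(c\) so that \(V_n\) has a presentation on \(S\) with relators of length at most \(c(\delta_n+1)\) \cite[III.\(\Gamma\).2]{BH}. So \(G_r=V_n\) whenever \(c(\delta_n+1)\le r<R_n\), and \(G\) is lacunary split. When their parameters grow quickly enough, the elementary amenable groups of \cite{OOS} and \cite[Proposition 3.7]{EZ} have this form with virtually free \(V_n\). Every finitely generated group quasi-isometric to one of them is therefore (locally finite)-by-(virtually cyclic).

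There are also examples of every positive, finite Hirsch length. Let \(\Gamma\) be amenable, lacunary free and not virtually cyclic, and let \(N\) be a finitely generated nilpotent group. With the union of the two generating sets, we have \((\Gamma\times N)_r=\Gamma_r\times N\) for all large \(r\). If \(\Gamma_r\) is virtually free, then this product satisfies item (3) of Definition \ref{SplitDef}. Thus \(\Gamma\times N\) is lacunary split, and Corollary \ref{MainCor} applies to it.

\subsection{Limits of the method}

By Lemma \ref{HNN}, every finitely generated (locally finite)-by-\(\Z\) group \(\Gamma\) is approximated by virtually free covers. A quasi-isometry carries a sufficiently close cover to a covering of the Cayley graph of \(\Lambda\). We do not know that this covering can be made regular, and so we do not get a group that acts on a tree. At a long gap, the covering is a truncation and regularity is automatic. This is the only use that we make of the gaps, and it is the point at which our argument stops short of Question \ref{OpenQ}.

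\end{document}
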